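\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\title{Frobenius lengths and finite projective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miller asked whether a graded module of finite length has finite projective dimension when the lengths of its Frobenius pullbacks grow exactly as they would over a regular ring. We give a negative answer over normal Gorenstein domains of every positive characteristic and every dimension at least two. For cones over elliptic normal curves, the answer is positive precisely when the degree is at most seven. The Hilbert series of the Frobenius pullbacks do detect finite projective dimension over two-dimensional normal graded domains, but need not do so in any higher dimension.
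\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. A \textit{graded ring} is a commutative graded $k$-algebra $R$ with $R_0=k$, generated by finitely many elements of degree one. Modules are finitely generated and graded unless we say otherwise. We write $\ell(M)$ for the length of $M$ and $H_M(t)$ for its Hilbert series. The letter $q$ stands for $p^n$, and $F^n$ is base change along the $n$th iterate of the Frobenius endomorphism. Thus $F^n(R/I)=R/I^{[q]}$, where $I^{[q]}$ is generated by the $q$th powers of the elements of $I$.

Let $R$ be a graded ring of dimension $d$ and $M$ a module of finite length. Peskine and Szpiro \cite{PS73,PS74} showed that if $M$ has finite projective dimension, then
\begin{equation}\tag{L}\label{L}
\ell(F^nM)=q^d\,\ell(M)\qquad\text{for all } n\geq 0.
\end{equation}
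Indeed, such a module satisfies the stronger identity
\begin{equation}\tag{H}\label{H}
\frac{H_{F^nM}(t)}{H_R(t)}=\frac{H_M(t^q)}{H_R(t^q)}\qquad\text{for all } n\geq 0.
\end{equation}
Over complete intersections there is a converse. Dutta \cite{Dutta} proved that $\ell(F^nM)\geq q^d\ell(M)$ for every module of finite length over such a ring, and Miller \cite{Miller00} proved that \eqref{L} forces finite projective dimension. In her survey \cite[Section 7]{Miller03} she asked whether \eqref{L} forces finite projective dimension over every noetherian nonnegatively graded ring whose degree zero part is artinian. We are not aware of an earlier answer.

Without a hypothesis on depth, an embedded point is enough to produce a counterexample (Subsection \ref{lowdimension}). The substance of the question thus lies in how far beyond complete intersections the criterion reaches. It holds over Cohen--Macaulay rings of dimension at most one, and our first result shows that it fails in each higher dimension, even over Gorenstein rings with an isolated singularity.

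\begin{theorem*}[See \ref{maintheorem}]
For each $p$ and each $d\geq2$ there are a graded normal Gorenstein domain $R$ of dimension $d$ with an isolated singularity, and an ideal $I$ generated by $d+1$ linear forms, such that $R/I$ has finite length, satisfies \eqref{L}, and has infinite projective dimension. For $d\geq 3$ the ring may be taken toric and strongly $F$-regular.
\end{theorem*}

The number of generators is optimal, since $d$ generators would form a regular sequence. One may try to repair the criterion by using all of \eqref{H}. For normal domains this gains exactly one dimension.

\begin{theorem*}[See \ref{seriesfail} and \ref{seriesdetect}]
Over a graded normal domain of dimension two, each module of finite length satisfying \eqref{H} has finite projective dimension. This implication fails over every proper Veronese subring of a graded Cohen--Macaulay ring of dimension at least three.
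\end{theorem*}

The theorems of Dutta and Miller are nevertheless not confined to complete intersections. The cone over an elliptic normal curve of degree $\delta\geq3$ is always Gorenstein, but is a complete intersection only for $\delta\leq4$. In this family we locate the point at which the criterion breaks down, and it does not depend on the characteristic.

\begin{theorem*}[See \ref{elliptic}]
Over the cone of an elliptic normal curve of degree $\delta$, condition \eqref{L} characterizes finite projective dimension if and only if $\delta\leq7$. In that case $\ell(F^nM)\geq q^2\ell(M)$ whenever $q\geq3$, and equality for one such $q$ already forces finite projective dimension.
\end{theorem*}

In dimension two we rely on the description of Hilbert--Kunz functions by syzygy bundles, due to Brenner \cite{Brenner} and Trivedi \cite{Trivedi}. The closest earlier calculations are those on elliptic curves by Fakhruddin and Trivedi \cite{FT} and by Brenner and Hein \cite{BH}. Lemma \ref{lengthformula} is a calculation of the same kind, and our concern is with the sign and the vanishing of its bounded term. The counterexamples for \eqref{H} are built from the pure resolutions of Eisenbud and Schreyer \cite{ES}.

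Section \ref{preliminaries} recalls what we need about the Frobenius functor and syzygy bundles, and treats dimension at most one. Section \ref{veronese} contains the counterexamples over Veronese subrings. Cones over curves are the subject of Section \ref{curves}.

\section{Preliminaries}\label{preliminaries}

\subsection{The Frobenius functor}
If $M$ is the cokernel of a homogeneous matrix
\[
\varphi\colon\bigoplus_j R(-b_j)\to\bigoplus_i R(-a_i),
\]
then $F^nM$ is the cokernel of
\[
\varphi^{[q]}\colon\bigoplus_j R(-qb_j)\to\bigoplus_i R(-qa_i),
\]
whose entries are the $q$th powers of those of $\varphi$. By \cite[Th\'eor\`eme I.1.7]{PS73}, the functor $F^n$ takes a finite free resolution of $M$ to a resolution of $F^nM$. Computing Hilbert series from these resolutions gives \eqref{H} for modules of finite projective dimension. When $M$ has finite length, \eqref{H} implies \eqref{L}, because $H_R(t)/H_R(t^q)$ tends to $q^d$ as $t\to1$.

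\subsection{Dimension at most one}\label{lowdimension}
The next statement comes from the classical method of reductions. We include a proof because it shows that the dimensions in Theorem \ref{maintheorem} are optimal.

\begin{proposition}\label{dimensionone}
Over a graded Cohen--Macaulay ring of dimension at most one, each module of finite length satisfying \eqref{L} has finite projective dimension.
\end{proposition}
\begin{proof}
Localize $R$ at its homogeneous maximal ideal and forget the grading. Let $\varphi\colon R^m\to R^r$ be a minimal presentation of $M\neq0$. In dimension zero we have $\varphi^{[q]}=0$ for large $q$. Then \eqref{L} gives $\ell(M)=\ell(R^r)$, and $M$ is free.

Suppose the dimension is one. For each minimal prime $\mathfrak p$, the ring $R/\mathfrak p$ is the local ring of a line at the origin. Denote its valuation by $v_{\mathfrak p}$, and let $J$ be the ideal of $r\times r$ minors of $\varphi$. The maximal minors of a generic $m\times r$ matrix are linearly independent over $k$. Hence, by the Cauchy--Binet formula, there is a matrix $B\in k^{m\times r}$ such that $\psi=\varphi B$ and $f=\det\psi$ satisfy
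\[
v_{\mathfrak p}(f)=v_{\mathfrak p}(J)<\infty\qquad\text{for all minimal } \mathfrak p.
\]
In particular $f$ is a nonzerodivisor. So $M'=\Coker\psi$ has projective dimension one, and it surjects onto $M$. The Euler characteristic of the two-term complex $\psi^{[q]}$ is additive along a prime filtration of $R$, which gives
\[
\ell(F^nM')=\sum_{\mathfrak p}\ell(R_{\mathfrak p})\,v_{\mathfrak p}(f^q)=q\,\ell(M').
\]

For $g\in J$, the fraction $g/f$ agrees modulo $\mathfrak p$ with some $a_{\mathfrak p}\in R$. The product of the elements $g/f-a_{\mathfrak p}$ is nilpotent, so $g/f$ is integral over $R$. Thus $R'=R[J/f]$ is finite over $R$, and $R'/R$ has finite length. By Cramer's rule $\varphi=\psi C$ for a matrix $C$ over $R'$. It follows that the image of $\varphi^{[q]}$ lies between $\psi^{[q]}(R^r)$ and $\psi^{[q]}((R')^r)$, whence
\[
0\leq\ell(F^nM')-\ell(F^nM)\leq r\,\ell(R'/R).
\]
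Under \eqref{L} the middle term is $q(\ell(M')-\ell(M))$. Letting $q$ grow, we find $M\cong M'$.
\end{proof}

\begin{example}
The Cohen--Macaulay hypothesis is needed. Let
\[
R=k[x,y,z]/(xy,xz,yz,z^2)\quad\text{and}\quad M=R/(x,y).
\]
A basis of $F^nM$ is given by $1$, $z$ and the $x^i$, $y^i$ with $0<i<q$, so $\ell(F^nM)=2q$. Since $R$ has depth zero and $M$ is not free, its projective dimension is infinite.
\end{example}

\subsection{Syzygy bundles}\label{syzygybundles}
Let $R$ be a graded normal domain of dimension two. Then $C=\Proj R$ is a smooth projective curve, and $R=\Gamma_*\cO$, where
\[
\Gamma_*\cV=\bigoplus_{m\in\mathbb Z}H^0(C,\cV(m)).
\]
Put $\delta=\deg\cO(1)$, and denote by $F^{n*}$ pullback along the $n$th iterate of the absolute Frobenius of $C$. We call a vector bundle \textit{split} if it is a direct sum of line bundles of the form $\cO(a)$.

A free presentation $G_1\to G_0$ of a module $M$ of finite length gives an exact sequence of vector bundles
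\begin{equation}\label{bundlesequence}
0\to\cS\to\cG_1\to\cG_0\to0,
\end{equation}
and $\cS$ is called a \textit{syzygy bundle} of $M$. The sequence is locally split, so it stays exact under $F^{n*}$. Taking sections we obtain the exact sequence
\begin{equation}\label{fourterm}
0\to\Gamma_*(F^{n*}\cS)\to F^nG_1\to F^nG_0\to F^nM\to0.
\end{equation}
Its first term is a second syzygy, hence maximal Cohen--Macaulay. By the Auslander--Buchsbaum formula, $M$ has finite projective dimension if and only if $\Gamma_*\cS$ is free, that is, if and only if $\cS$ is split.

The following standard construction supplies syzygy bundles of cyclic modules.

\begin{lemma}\label{realization}
If $\cW\neq0$ is a vector bundle on $C$ with trivial determinant, then some twist $\cW(a)$ is a syzygy bundle of a cyclic module of finite length.
\end{lemma}
\begin{proof}
Let $\rho=\rk\cW$, and choose $m>0$ such that $\cW^\vee(m)$ is globally generated. The tuples of $\rho+1$ sections that fail to generate the fiber at a given point form a subset of codimension two. As $C$ is a curve, a general tuple defines a surjection $\cO^{\rho+1}\to\cW^\vee(m)$. Its kernel is $\cO(-\rho m)$, as one sees from determinants. Dualizing and twisting gives
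\[
0\to\cW(-m-\rho m)\to\cO(-\rho m)^{\rho+1}\to\cO\to0.
\]
The last map consists of forms with no common zero on $C$, and the quotient of $R$ by these forms is the required module.
\end{proof}

\section{Main result on Veronese subrings}\label{veronese}

Let $S$ be a graded Cohen--Macaulay ring of dimension $d\geq2$, with a linear system of parameters $x_1,\dots,x_d$. Then $S$ is free over the polynomial ring $P=k[x_1,\dots,x_d]$, and
\[
H_S(t)=h(t)/(1-t)^d
\]
for a polynomial $h$. Fix $s\geq2$, and let $R=S^{(s)}$ be the Veronese subring, graded by $R_i=S_{si}$. It is Cohen--Macaulay with system of parameters $x_1^s,\dots,x_d^s$, and $S$ is a maximal Cohen--Macaulay $R$-module.

\subsection{Descending a presentation}
Suppose $N$ is a $P$-module of finite length whose minimal generators and minimal relations all lie in degrees divisible by $s$. A minimal presentation matrix of $N$ then has entries in $R$, and we denote its cokernel over $R$ by $N_R$. Write $H_N(t)=K_N(t)/(1-t)^d$.

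\begin{lemma}\label{descent}
For such a module $N$, the following hold.
\begin{enumerate}
\item The dimension of $(F^nN_R)_i$ is the coefficient of $t^{si}$ in
\[
h(t)H_{F^nN}(t)=h(t)K_N(t^q)/(1-t)^d.
\]
\item If the minimal free resolution of $N$ over $P$ has a generator in a degree not divisible by $s$, then $N_R$ has infinite projective dimension.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi$ be the presentation matrix. Over $S$, the cokernel of $\varphi^{[q]}$ is $S\otimes_PF^nN$. This module has the displayed Hilbert series, by freeness of $S$ and by \eqref{H} over $P$. Passing to the degrees divisible by $s$ is exact and takes $S(-sa)$ to $R(-a)$. Hence it takes $S\otimes_PF^nN$ to $F^nN_R$, which proves (1). In particular $N_R$ has finite length.

For (2), suppose that the minimal free resolution $G$ of $N_R$ is finite, and so of length at most $d$. The complex $S\otimes_RG$ has homology of finite length, and its nonzero terms have depth $d$. By the acyclicity lemma \cite[Lemme I.1.8]{PS73} it has no homology in positive degrees. It is therefore the minimal free resolution of
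\[
S\otimes_RN_R=S\otimes_PN
\]
over $S$, and all of its generators lie in degrees divisible by $s$. But this resolution is also obtained by applying $S\otimes_P-$ to the minimal free resolution of $N$, contradicting the hypothesis.
\end{proof}

\subsection{Counterexamples for lengths}

\begin{proposition}\label{cyclic}
Assume that $d\geq3$, or that $d=2$ and $1+t+\dots+t^{s-1}$ divides $h(t)$. Let
\[
I=(x_1^s,\dots,x_d^s,\;x_1x_2^{s-1})\subset R.
\]
Then $R/I$ has infinite projective dimension, and
\[
\ell(R/I^{[q]})=h(1)\,s^{d-3}(s^2-s+1)\,q^d\qquad\text{for all } n\geq0.
\]
\end{proposition}
\begin{proof}
Let $N$ be the quotient of $P$ by the same $d+1$ monomials, so that $N_R=R/I$. The relation
\[
x_2\cdot x_1x_2^{s-1}=x_1\cdot x_2^s
\]
has degree $s+1$. No syzygy of these monomials has smaller degree, so this one is minimal, and Lemma \ref{descent}(2) applies.

The polynomial $h(t)H_{F^nN}(t)$ is divisible by $1+t+\dots+t^{s-1}$. For $d=2$ this follows from the assumption. For $d\geq3$ it holds because $F^nN$ has $k[x_d]/(x_d^{sq})$ as a tensor factor over $k$. Consequently the sum of its coefficients over a residue class of exponents modulo $s$ is the same for each class. Lemma \ref{descent}(1) now gives
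\[
\ell(R/I^{[q]})=\frac{h(1)\,\ell(F^nN)}{s}=\frac{h(1)\,\ell(N)}{s}\,q^d,
\]
and a count of monomials shows that $\ell(N)=s^{d-2}(s^2-s+1)$.
\end{proof}

\begin{theorem}\label{maintheorem}
For each $p$ and each $d\geq2$ there are a graded normal Gorenstein domain $R$ of dimension $d$ with an isolated singularity, and an ideal $I$ generated by $d+1$ linear forms, such that $R/I$ has finite length, satisfies \eqref{L}, and has infinite projective dimension. For $d\geq 3$ the ring may be taken toric and strongly $F$-regular.
\end{theorem}
\begin{proof}
The canonical module of $S^{(s)}$ is the $s$th Veronese module of the canonical module of $S$; see \cite[Corollary 3.1.3]{GW}. For $d\geq3$, take $S=P$ and $s=d$. Then $R$ is Gorenstein because $\omega_P=P(-d)$. It is the normal toric cone over a Veronese embedding of $\mathbb P^{d-1}$, and it is strongly $F$-regular since it is a direct summand of $P$.

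For $d=2$, let $S$ be the cone over an elliptic normal quartic and take $s=2$. The ring $S$ is a complete intersection of two quadrics, so $h(t)=(1+t)^2$ and $\omega_S=S$. Hence $R$ is a normal Gorenstein cone over a smooth curve. In both cases Proposition \ref{cyclic} applies.
\end{proof}

\begin{example}
In $R=k[x,y,z]^{(3)}$, the ideal $I=(x^3,y^3,z^3,xy^2)$ has infinite projective dimension, although $\ell(R/I^{[q]})=7q^3$ for every $q$. The two-dimensional example in the proof has $I=(x_1^2,x_1x_2,x_2^2)$ and $\ell(R/I^{[q]})=6q^2$.
\end{example}

\subsection{Counterexamples for Hilbert series}
To obtain \eqref{H}, we arrange that the syzygies in degrees not divisible by $s$ cancel from $K_N$. We use the existence theorem of Eisenbud and Schreyer \cite[Section 5]{ES}, which is valid over any field. It says that for all integers $a_0<\dots<a_d$ there is a nonzero $P$-module of finite length whose minimal free resolution has its $i$th term generated in degree $a_i$, for each $i$. Such a module is \textit{pure of type} $(a_0,\dots,a_d)$.

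\begin{theorem}\label{seriesfail}
If $d\geq3$, then there are an integer $c>0$ and an $R$-module $M$ of finite length and infinite projective dimension such that $F^nM$ and
\[
F^n\bigl(R/(x_1^s,\dots,x_d^s)\bigr)^{\oplus c}
\]
have the same Hilbert series for every $n\geq0$. In particular $M$ satisfies \eqref{H}.
\end{theorem}
\begin{proof}
Let $A$ and $B$ be pure of the respective types
\[
(0,\,s,\,\dots,\,(d-1)s,\;ds-1)\quad\text{and}\quad(s,\,2s,\,\dots,\,(d-1)s,\;ds-1,\;ds).
\]
Since $d\geq3$, both modules have their generators and relations in degrees divisible by $s$. The degree $ds-1$ occurs at step $d$ in the resolution of $A$, say $\alpha$ times, and at step $d-1$ in the resolution of $B$, say $\beta$ times. Put
\[
N=A^{\oplus\beta}\oplus B^{\oplus\alpha}\quad\text{and}\quad M=N_R.
\]
By Lemma \ref{descent}(2), the projective dimension of $M$ is infinite.

The two contributions to the coefficient of $t^{ds-1}$ in $K_N$ cancel. Thus $K_N$ is a polynomial of degree at most $d$ in the variable $t^s$. Since $N$ has finite length, $K_N$ vanishes to order $d$ at $t=1$, and so
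\[
K_N(t)=c\,(1-t^s)^d,\qquad c=\dim_kN_0>0.
\]
This is also the polynomial attached to $(P/(x_1^s,\dots,x_d^s))^{\oplus c}$, and Lemma \ref{descent}(1) gives the equality of Hilbert series. Finally, $R/(x_1^s,\dots,x_d^s)$ is resolved by a Koszul complex. Hence it satisfies \eqref{H}, and then so does $M$.
\end{proof}

\section{Cones over curves}\label{curves}

We return to the setting of Subsection \ref{syzygybundles}, so that $R$ is a graded normal domain of dimension two and $C=\Proj R$.

\subsection{Hilbert series}
The cancellation in the last proof took place between two consecutive steps of a resolution, both beyond the presentation. Dimension two leaves no room for this, and in fact \eqref{H} is then sufficient.

\begin{theorem}\label{seriesdetect}
If an $R$-module $M$ of finite length satisfies \eqref{H}, then it has finite projective dimension.
\end{theorem}
\begin{proof}
Let $\cS$ be a syzygy bundle of $M$, and put $\Omega_n=\Gamma_*(F^{n*}\cS)$. Write
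\[
H_R(t)=\frac{h_R(t)}{(1-t)^2}\quad\text{and}\quad H_{\Omega_n}(t)=\frac{h_n(t)}{(1-t)^2}.
\]
As $\Omega_n$ is maximal Cohen--Macaulay, $h_n$ is a Laurent polynomial with nonnegative integer coefficients. Free modules satisfy \eqref{H}, so the hypothesis and \eqref{fourterm} give
\[
h_n(t)=\psi(t^q)\,h_R(t),\qquad\text{where }\psi=h_0/h_R.
\]
Take $q>\deg h_R$. A nonzero complex pole of $\psi$ would give $q$ distinct poles of $\psi(t^q)$, too many to be cancelled by $h_R$. Hence $\psi$ is a Laurent polynomial. Since $h_R(0)=1$, the coefficient of $t^a$ in $\psi$ equals that of $t^{qa}$ in $h_n$, and is therefore a nonnegative integer. So
\[
\psi(t)=t^{a_1}+\dots+t^{a_\rho}\quad\text{with}\quad a_1\leq\dots\leq a_\rho\quad\text{and}\quad\rho=\psi(1)=\rk\cS.
\]
For all $n\geq0$ and $m\in\mathbb Z$ we now have
\begin{equation}\label{sections}
h^0\bigl((F^{n*}\cS)(m)\bigr)=\sum_{i=1}^\rho h^0\bigl(\cO(m-qa_i)\bigr).
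\end{equation}

We show by induction on $j$ that $\cS$ has a subbundle isomorphic to $\bigoplus_{i\leq j}\cO(-a_i)$. Suppose that the subbundle $\cG\cong\bigoplus_{i<j}\cO(-a_i)$ has been found, and put $a=a_j$. The case $n=0$ of \eqref{sections} gives $h^0(\cS(a))>h^0(\cG(a))$, so some map $\cO(-a)\to\cS$ does not factor through $\cG$. Since $\cS/\cG$ is locally free, the induced map $\cG\oplus\cO(-a)\to\cS$ is injective. Let $\cT$ be the saturation of its image, and let $\varepsilon$ be the colength of the image in $\cT$.

Put $D=\delta\sum_{i\leq j}(a-a_i)$, so that $\deg\cT(a)=D+\varepsilon$. If $g$ is the genus of $C$, then Riemann--Roch yields
\[
h^0\bigl((F^{n*}\cS)(qa)\bigr)\geq h^0\bigl(F^{n*}(\cT(a))\bigr)\geq q(D+\varepsilon)+j(1-g).
\]
By \eqref{sections}, the left hand side is $qD+O(1)$ as $q$ grows. Hence $\varepsilon=0$, which completes the induction. For $j=\rho$ the subbundle is all of $\cS$, so $\cS$ is split.
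\end{proof}

\subsection{Elliptic cones}
From now on $C$ is an elliptic normal curve of degree $\delta\geq3$. We need three facts about its vector bundles. First, each bundle is a direct sum of semistable ones, since the Harder--Narasimhan filtration splits by Serre duality. Second, indecomposable bundles, and hence semistable ones, exist in every rank and degree \cite{Atiyah}. Third, Frobenius pullback preserves semistability \cite[Theorem 2.1]{MR}.

Let $\cV$ be semistable of rank $r$ and degree $r\delta\theta$, and let $f\in[0,1)$ be the fractional part of $\theta$. Put $z(\cV)=h^0(\cV(-\theta))$ if $\theta$ is an integer, and $z(\cV)=0$ otherwise. Define
\[
e(\cV)=\frac{r\delta\theta^2}{2}\quad\text{and}\quad\gamma(\cV)=z(\cV)-r+\frac{r\delta f(1-f)}{2}.
\]
Both functions are additive on direct sums of semistable bundles of the same slope, so they extend additively to all bundles. Note that $\gamma$ is unchanged by twisting with $\cO(1)$ and vanishes on split bundles.

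\begin{lemma}\label{lengthformula}
Let $M$ be a module of finite length with syzygy bundle $\cS$. Then
\[
\ell(F^nM)-q^2\ell(M)=\gamma(F^{n*}\cS)-q^2\gamma(\cS).
\]
\end{lemma}
\begin{proof}
For $\cV$ as above, $h^0(\cV(m))$ is zero when $\theta+m<0$, and is $r\delta(\theta+m)$ when $\theta+m>0$. For large integers $T$ we have
\[
\sum_{m\leq T}\max(\theta+m,0)=\frac{(T+\theta)(T+\theta+1)}{2}+\frac{f(1-f)}{2},
\]
and therefore
\[
\sum_{m\leq T}h^0(\cV(m))=\Bigl(\frac{\delta T(T+1)}{2}+1\Bigr)\rk\cV+\frac{2T+1}{2}\deg\cV+e(\cV)+\gamma(\cV).
\]
By additivity this holds for every bundle. Apply it to the three terms of the pullback of \eqref{bundlesequence} and take the alternating sum. The ranks and degrees cancel, while $e(F^{n*}\cV)=q^2e(\cV)$. By \eqref{fourterm} the result is
\[
\ell(F^nM)=q^2\bigl(e(\cG_0)-e(\cG_1)+e(\cS)\bigr)+\gamma(F^{n*}\cS).
\]
Subtracting $q^2$ times the case $n=0$ proves the lemma.
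\end{proof}

The largest value of $\delta f(1-f)/2$ is $\delta/8$, which is where the threshold comes from.

\begin{theorem}\label{elliptic}
Let $R$ be the cone over an elliptic normal curve of degree $\delta$.
\begin{enumerate}
\item If $\delta\leq7$ and $q\geq3$, then $\ell(F^nM)\geq q^2\ell(M)$ for each module $M$ of finite length, with equality if and only if $M$ has finite projective dimension.
\item If $\delta\geq8$, then some cyclic module of finite length and infinite projective dimension satisfies \eqref{L}.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma \ref{lengthformula} it is enough to show that
\[
\Delta(\cV)=\gamma(F^{n*}\cV)-q^2\gamma(\cV)
\]
is positive for each semistable bundle $\cV$ that is not split. Suppose first that $\theta$ is an integer. The bundle $\cO$ is a simple object in the abelian category of semistable bundles of degree zero, so the evaluation map $\cO^{z(\cV)}\to\cV(-\theta)$ is a monomorphism in that category. It is not an isomorphism, whence $\gamma(\cV)=z(\cV)-r<0$. Frobenius pullback is injective on sections and $k$ is perfect, so $z(F^{n*}\cV)\geq z(\cV)$. Thus
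\[
\Delta(\cV)\geq(1-q^2)\gamma(\cV)>0.
\]
If $\theta$ is not an integer, then $\gamma(\cV)\leq r(\delta/8-1)\leq-r/8$. Since $\gamma(F^{n*}\cV)\geq-r$, we get
\[
\Delta(\cV)\geq r(q^2/8-1)>0.
\]

(2) If $\delta=8$, then $\cO(1)$ is the square of a line bundle of degree four. So $R$ is the second Veronese subring of the cone over an elliptic normal quartic, and Proposition \ref{cyclic} applies.

Let $\delta\geq9$. Choose $b\in\{2,3\}$ different from $p$, and a semistable bundle $\cV$ of rank $b$ and degree $\delta$. For each Frobenius pullback of $\cV$ or of $\cV^\vee$, the number $f$ is $1/2$ if $b=2$, and is $1/3$ or $2/3$ if $b=3$. Hence for all $n\geq0$ we have
\[
\gamma(F^{n*}\cV)=\gamma(F^{n*}\cV^\vee)=\frac{u}{12},\qquad
u=\begin{cases}3\delta-24&\text{if }b=2,\\ 4\delta-36&\text{if }b=3,\end{cases}
\]
and $u$ is a nonnegative integer. Let $\cL$ be a line bundle of order $b$. No Frobenius pullback of $\cL$ or of $\cL^{-1}$ is trivial, so $\gamma$ takes the value $-1$ on each of them. Therefore
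\[
\cW=(\cV\oplus\cV^\vee)^{\oplus12}\oplus(\cL\oplus\cL^{-1})^{\oplus u}
\]
satisfies $\gamma(F^{n*}\cW)=0$ for all $n\geq0$. Its determinant is trivial, so by Lemma \ref{realization} a twist of $\cW$ is a syzygy bundle of a cyclic module $M$ of finite length. Lemma \ref{lengthformula} shows that $M$ satisfies \eqref{L}. The bundle $\cW$ is not split, because its Harder--Narasimhan slope $\delta/b$ is not an integer multiple of $\delta$. Hence $M$ has infinite projective dimension.
\end{proof}

\begin{remark}
The assumption $q\geq3$ in (1) cannot be dropped. Let $p=2$ and $\delta=7$, and let $\cV$ be semistable of rank two and degree seven, so that $\gamma(\cV)=\gamma(\cV^\vee)=-1/4$. After tensoring $\cV$ with a general line bundle of degree zero, we have $z(F^*\cV)=z(F^*\cV^\vee)=0$. The cyclic module $M$ that Lemma \ref{realization} attaches to $\cV\oplus\cV^\vee$ then satisfies $\ell(F^1M)=4\ell(M)-2$.
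\end{remark}

\begin{thebibliography}{99}

\bibitem{Atiyah}
M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem{Brenner}
H.~Brenner, \emph{The rationality of the Hilbert--Kunz multiplicity in graded dimension two}, Math. Ann. \textbf{334} (2006), 91--110.

\bibitem{BH}
H.~Brenner and G.~Hein, \emph{Restriction of the cotangent bundle to elliptic curves and Hilbert--Kunz functions}, Manuscripta Math. \textbf{119} (2006), 17--36.

\bibitem{Dutta}
S.~P. Dutta, \emph{Frobenius and multiplicities}, J. Algebra \textbf{85} (1983), 424--448.

\bibitem{ES}
D.~Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009), 859--888.

\bibitem{FT}
N.~Fakhruddin and V.~Trivedi, \emph{Hilbert--Kunz functions and multiplicities for full flag varieties and elliptic curves}, J. Pure Appl. Algebra \textbf{181} (2003), 23--52.

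\bibitem{GW}
S.~Goto and K.~Watanabe, \emph{On graded rings, I}, J. Math. Soc. Japan \textbf{30} (1978), 179--213.

\bibitem{MR}
V.~B. Mehta and A.~Ramanathan, \emph{Homogeneous bundles in characteristic $p$}, Algebraic geometry: open problems (Ravello, 1982), Lecture Notes in Math., vol.~997, Springer, 1983, pp.~315--320.

\bibitem{Miller00}
C.~Miller, \emph{A Frobenius characterization of finite projective dimension over complete intersections}, Math. Z. \textbf{233} (2000), 127--136.

\bibitem{Miller03}
C.~Miller, \emph{The Frobenius endomorphism and homological dimensions}, Commutative algebra (Grenoble/Lyon, 2001), Contemp. Math., vol.~331, Amer. Math. Soc., 2003, pp.~207--234; arXiv:math/0301208.

\bibitem{PS73}
C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{42} (1973), 47--119.

\bibitem{PS74}
C.~Peskine and L.~Szpiro, \emph{Syzygies et multiplicit\'es}, C. R. Acad. Sci. Paris S\'er. A \textbf{278} (1974), 1421--1424.

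\bibitem{Trivedi}
V.~Trivedi, \emph{Semistability and Hilbert--Kunz multiplicities for curves}, J. Algebra \textbf{284} (2005), 627--644.

\end{thebibliography}

\end{document}
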